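\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title[The sum-product theorems in arbitrary rings]{A pigeonhole proof of the sum-product theorems in arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that if a finite subset $A$ of a ring has $A+A\cdot A$ or $A\cdot A-A\cdot A$ small, and $A-A$ contains few zero divisors, then $A$ is described, with polynomial bounds, by a finite ring. We give a short, self-contained proof of all three of his theorems. The idea is to subtract and multiply fractions with entries in $A-A$ by solving two small linear systems with the pigeonhole principle. The proof gives explicit exponents, and it merges Tao's graded embeddings into a single ring embedding, as he suggested might be possible.
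\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sum-product phenomenon}

Throughout, $R$ is an associative ring, possibly non-commutative and possibly without identity. For $A,B\subset R$ we write $A+B$, $A-B$ and $A\cdot B$ for the sets of all sums, differences and products of an element of $A$ with an element of $B$. The $n$-fold sum set and product set of $A$ are $nA$ and $A^n$, and $\langle A\rangle$ is the additive group generated by $A$. We write $R^*$ for the set of \emph{non-zero-divisors}, that is, of those $r$ for which $x\mapsto rx$ and $x\mapsto xr$ are both injective on $R$.

A dense subset of a finite subring grows little under addition and multiplication. A sum-product theorem says that, up to dilation and barring zero divisors, slow growth has no other cause.

\subsection{Prior results}

The subject began with the work of Erd\H{o}s and Szemer\'edi \cite{es} on the integers. Finite fields were treated in \cite{bkt}, \cite{bgk}, and arbitrary fields in \cite[Theorem 2.55]{tv}. Tao \cite{tao} proved the three theorems on arbitrary rings that are stated below.

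Tao's proof studies the sets $S_r$ of all $x$ for which $|x\cdot A+r\cdot A|$ lies below a large threshold. He shows that this bound improves itself to one that does not depend on the threshold. Repeated use of the Ruzsa covering lemma, the triangle inequality and the Pl\"unnecke--Ruzsa estimates then gives the algebraic properties of the $S_r$. For the last theorem he also constructs a graded ring out of maximal sequences of compatible additive maps.

More recently, Krupi\'nski \cite[Theorem 5.4]{kr} and Krupi\'nski and Machado \cite{km} obtained variants from the theory of locally compact models. The latter paper also treats rings with many zero divisors. These arguments use compactness and do not recover the polynomial bounds. He and Starchenko \cite{hs} adapted Tao's construction to fields carrying an abstract dimension. We know of no earlier proof of the full statements other than the original one.

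\subsection{The results and the new proof}

We prove the three main theorems of \cite{tao} in the following explicit form. The original statements have $C^{-1}K^{-C}|A|$ in (i) and $CK^C|A|$ in (ii) for an unspecified absolute constant $C$, so they follow with $C=55$.

\begin{theorem}[Inhomogeneous case]\label{thm1}
Let $K\geq 1$, and let $A$ be a finite non-empty subset of a ring $R$ with $|A+A\cdot A|\leq K|A|$ and $|A\cdot A|\geq |A|/K$. Then
\begin{itemize}
\item[(i)] $|(A-A)\setminus R^*|>|A|/(2K^{18})$; or
\item[(ii)] $A$ lies in a subring $S$ of $R$ with $|S|\leq 2K^{30}|A|$.
\end{itemize}
\end{theorem}

\begin{theorem}[Homogeneous case with an invertible element]\label{thm2}
Let $K\geq 1$, and let $A$ be a finite subset of a ring $R$ with identity, with $|A\cdot A-A\cdot A|\leq K|A|$ and $|A\cdot A|\geq |A|/K$. If $u\in A$ is invertible, then
\begin{itemize}
\item[(i)] $|(A-A)\setminus R^*|>|A|/(2K^{33})$; or
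\item[(ii)] $A\subset u\cdot S=S\cdot u$ for a subring $S$ of $R$ with $|S|\leq 2K^{55}|A|$.
\end{itemize}
\end{theorem}

If $\phi$ is an automorphism of a ring $R_0$, the \emph{twisted polynomial ring} $R_0[t]_\phi$ consists of the polynomials in $t$ over $R_0$, multiplied by the rule $(xt^n)(yt^k)=x\phi^n(y)t^{n+k}$.

\begin{theorem}[General homogeneous case]\label{thm3}
Let $K\geq 1$, and let $A$ be a finite non-empty subset of a ring $R$ with $|A\cdot A-A\cdot A|\leq K|A|$ and $|A\cdot A|\geq |A|/K$. Then
\begin{itemize}
\item[(i)] $|(A-A)\setminus R^*|>|A|/(2K^{33})$; or
\item[(ii)] there are a ring $R_0$ with $|A|\leq |R_0|\leq 2K^{55}|A|$, an automorphism\footnote{In \cite{tao} $\phi$ is called outer, in the sense that it need not be inner. To force it to be non-inner, one can replace $R_0$ by $R_0\times\mathbf{F}_4$, with the Frobenius map on the second factor.} $\phi$ of $R_0$, and injective additive maps $\iota_n:\langle A^n\rangle\to R_0\cdot t^n\subset R_0[t]_\phi$ such that
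$$\iota_n(g)\iota_k(h)=\iota_{n+k}(gh)$$
whenever $n,k\geq1$, $g\in\langle A^n\rangle$ and $h\in\langle A^k\rangle$.
\end{itemize}
\end{theorem}

Tao raised the possibility that the $\iota_n$ all come from one embedding of the ring generated by $A$ into an extension of $R_0$. Our proof constructs them in exactly this way.

The new step is the following. Put $D:=A-A$. In place of $S_r$ we use the set of $x$ satisfying an equation $xd=rd'$ with $d,d'\in D$ and $d\in R^*$, which one may think of as the fractions $rd'd^{-1}$. Finding a numerator and a denominator for the difference of two fractions amounts to solving three linear equations in four unknowns. Multiplying a fraction by an element of $A$ amounts to two equations in three unknowns. Neither system involves $x$ or $r$, and the pigeonhole principle solves both \emph{in $D$ itself}. So the fractions never become more complicated, and no losses accumulate. This removes the threshold, the self-improvement argument and every use of the covering lemma. Sum set theory is needed only once, to bound $|3A^2-3A^2|$.

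\subsection{Organisation of the paper}

Section \ref{sumset-sec} gives that bound, and Section \ref{key-sec} contains the argument with fractions. The three theorems are deduced in Section \ref{proof-sec}. No result from the literature is assumed.

\subsection{Acknowledgments}

Several ingredients are borrowed. The ratio set $(A-A)/(A-A)$ is a standard tool in fields \cite{bkt}, \cite[Section 2.8]{tv}, \cite{hs}. The equation $xd=rd'$, the double count in Proposition \ref{key}(ii), and the use of the eventual constancy of $|\langle A^n\rangle|$ to invert an element of $A-A$ all occur in \cite{tao}. Lemma \ref{siegel} is the pigeonhole argument behind Siegel's lemma. Producing common denominators from a system with more unknowns than equations is the idea of Tamari's proof of the Ore condition for group algebras of amenable groups without zero divisors; see \cite{bk}. The fractions in the proof of Theorem \ref{thm3} are a simple instance of Ore localisation.

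\section{A sum set estimate}\label{sumset-sec}

We need one case of the Pl\"unnecke--Ruzsa inequality. For completeness we include the proof of Petridis \cite{pe}, whose last step is Ruzsa's triangle inequality.

\begin{lemma}[Pl\"unnecke--Ruzsa]\label{pr}
If $X,Y$ are finite non-empty subsets of an abelian group and $|X+Y|\leq\kappa|X|$, then $|3Y-3Y|\leq\kappa^6|X|$.
\end{lemma}

\begin{proof}
Choose a non-empty $U\subset X$ minimising $\lambda:=|U+Y|/|U|$, so that $\lambda\leq\kappa$. We claim that $|U+Y+Z|\leq\lambda|U+Z|$ for every finite set $Z$, and argue by induction from $Z=\emptyset$. When a point $z$ is added to $Z$, the set $U+Z$ gains $|U|-|V|$ elements, where $V:=\{v\in U: v+z\in U+Z\}$. The set $U+Y+Z$ already contains $V+Y+z$, so it gains at most $|U+Y|-|V+Y|\leq\lambda(|U|-|V|)$ elements. This proves the claim, and hence $|U+3Y|\leq\kappa^3|U|$.

Every element $p-q$ with $p,q\in 3Y$ has at least $|U|$ representations $(v+p)-(v+q)$, $v\in U$, as a difference of elements of $U+3Y$. Thus $|3Y-3Y|\leq|U+3Y|^2/|U|\leq\kappa^6|X|$.
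\end{proof}

Take $Y:=A^2$. In Theorem \ref{thm1} use $X:=A$ and $\kappa:=K$. In Theorems \ref{thm2} and \ref{thm3} use $X:=-A^2$ and $\kappa:=K|A|/|A^2|\leq K^2$. In each case $\kappa|X|=K|A|$, and we obtain
\begin{equation}\label{small}
|3A^2-3A^2|\leq L|A|,
\end{equation}
where $L:=K^6$ in Theorem \ref{thm1} and $L:=K^{11}$ in the other two. With this notation, alternative (i) of each theorem fails exactly when
\begin{equation}\label{few}
|(A-A)\setminus R^*|\leq \frac{|A|}{2L^3}.
\end{equation}

\section{The key proposition}\label{key-sec}

In this section $A\subset R$ is any finite non-empty set satisfying \eqref{small} and \eqref{few} for some $L\geq1$. Put $D:=A-A$ and $D^*:=D\cap R^*$. Since $|D|\geq|A|$, we can fix an element $a\in D^*$.

\begin{proposition}[Fractions]\label{key}
For $r\in R$ let
$$Q_r:=\{x\in R:\ xd=rd'\text{ for some }(d,d')\in D^*\times D\}.$$
\begin{itemize}
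\item[(i)] $Q_r$ is an additive group containing $r$.
\item[(ii)] $|Q_r|\leq 2L^5|A|$.
\item[(iii)] $Q_r\cdot A\subset Q_{ra}$.
\item[(iv)] $|\langle A^n\rangle|\leq 2L^5|A|$ for every $n\geq1$.
\end{itemize}
\end{proposition}

We first record the form of the pigeonhole principle that we use.

\begin{lemma}[More unknowns than equations]\label{siegel}
Let $k\leq3$, and let $\ell_1,\dots,\ell_k$ be additive maps from the group of $(k+1)$-tuples over $R$ to $R$, each taking at most $L|A|$ values on $A\times\dots\times A$. Suppose that their only common zero with first entry $0$ is the zero tuple. Then they have at least $|A|/(2L^3)$ common zeros in $D^*\times D\times\dots\times D$, all with different first entries.
\end{lemma}

\begin{proof}
Some fibre of $(\ell_1,\dots,\ell_k)$ contains at least $|A|^{k+1}/(L|A|)^k\geq|A|/L^3$ points of $A\times\dots\times A$. Subtracting one of these points from each of them gives as many common zeros with entries in $D$. Their first entries are distinct by hypothesis, so by \eqref{few} at most half of these first entries lie outside $R^*$.
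\end{proof}

We will apply the lemma to signed sums of at most three terms, each term being an unknown multiplied on one side by a fixed element of $A\cup D$. When the unknowns range over $A$, each term stays in a translate of $A^2-A^2$. By \eqref{small}, such a sum takes at most $L|A|$ values, as the lemma requires.

\begin{proof}[Proof of Proposition \ref{key}]
(i) The pairs $(d,d')=(a,0)$ and $(a,a)$ show that $0,r\in Q_r$. Let $x,y\in Q_r$, say $xd=rd'$ and $ye=re'$ with $d,e\in D^*$ and $d',e'\in D$. Consider the system
\begin{equation}\label{sys1}
fa=dg,\qquad fa=eh,\qquad f'a=d'g-e'h
\end{equation}
in the unknowns $(f,f',g,h)$. As $d,e,a\in R^*$, the condition $f=0$ forces $g=h=0$ and then $f'=0$. So Lemma \ref{siegel} gives solutions in $D^*\times D\times D\times D$ with at least $|A|/(2L^3)$ different values of $f$. Each of them satisfies
$$(x-y)fa=xdg-yeh=r(d'g-e'h)=rf'a.$$
Cancelling $a$ gives $(x-y)f=rf'$, so $x-y\in Q_r$.

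(ii) The case $y=0$ of this argument shows that every $x\in Q_r$ satisfies $xf=rf'$ for at least $|A|/(2L^3)$ pairs $(f,f')\in D^*\times D$. Such a pair determines $x$, because $f\in R^*$. Hence $|Q_r|\leq 2L^3|D|^2/|A|$. It remains to note that $|D|=|D\cdot a|\leq|2A^2-2A^2|\leq L|A|$.

(iii) Let $xd=rd'$ as before, and let $b\in A$. Consider the system
\begin{equation}\label{sys2}
bf=dg,\qquad af'=d'g
\end{equation}
in the unknowns $(f,f',g)$. Again $f=0$ forces $g=0$ and $f'=0$, so Lemma \ref{siegel} gives a solution in $D^*\times D\times D$. Then $xbf=xdg=rd'g=raf'$, so $xb\in Q_{ra}$.

(iv) Starting from $a\in Q_a$ and applying (iii) $n$ times gives $a\cdot A^n\subset Q_{a^{n+1}}$. By (i) we have $a\cdot\langle A^n\rangle\subset Q_{a^{n+1}}$. Since $a\in R^*$, the bound follows from (ii).
\end{proof}

\section{Proofs of the theorems}\label{proof-sec}

In each theorem we may suppose that (i) fails, so that Section \ref{key-sec} applies with the value of $L$ from Section \ref{sumset-sec}. We keep the notation $D$ and $a$, and put $G_n:=\langle A^n\rangle$. Then $D\subset G_1$ and $G_n\cdot G_k\subset G_{n+k}$.

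Multiplication by $a$ injects $G_n$ into $G_{n+1}$, so $|G_n|$ is non-decreasing. By Proposition \ref{key}(iv) there are $m\geq1$ and $N$ with $|G_n|=N$ for all $n\geq m$ and
$$|A|\leq N\leq 2L^5|A|.$$
Comparing cardinalities, we obtain
\begin{equation}\label{stable}
c\cdot G_n=G_{n+k}=G_n\cdot c\qquad(n\geq m,\ k\geq1,\ c\in G_k\cap R^*).
\end{equation}
Each finite ring constructed below has exactly $N$ elements, which gives the stated size bounds.

\subsection{Proof of Theorem \ref{thm1}}

Each coset of $G_2$ that meets $A$ contains at least $|A^2|\geq|A|/K$ elements of $A+A^2$. So there are at most $K^2$ such cosets, and one of them contains at least $|A|/K^2$ elements of $A$. Taking differences, we find that $|D\cap G_2|\geq|A|/K^2$. By \eqref{few} there is therefore an element $c\in G_1\cap G_2\cap R^*$.

Using \eqref{stable} with $k=1$ and with $k=2$ gives $G_{n+1}=G_n\cdot c=G_{n+2}$ for $n\geq m$. Thus all the $G_n$ with $n>m$ equal one group $S$, and $S\cdot c=S$. It is a ring, since $S\cdot S\subset G_{2m+2}=S$. Finally $A\cdot c^m\subset G_{m+1}=S=S\cdot c^m$, and cancelling $c^m$ gives $A\subset S$. \qed

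\subsection{Proof of Theorem \ref{thm2}}

Let $S$ be the additive group $G_m\cdot u^{-m}$. Since $u\in G_1\cap R^*$, equation \eqref{stable} gives $u\cdot G_m=G_m\cdot u$ and $G_n\cdot u^m\subset G_{m+n}=G_m\cdot u^n$. Multiplying on the right by $u^{-m}$, we get
\begin{equation}\label{normal}
u\cdot S=S\cdot u,\qquad G_n\subset S\cdot u^n\quad(n\geq1).
\end{equation}
In particular $A\subset S\cdot u$. Moreover
$$S\cdot S\cdot u^{2m}=(S\cdot u^m)\cdot(S\cdot u^m)=G_m\cdot G_m\subset G_{2m}\subset S\cdot u^{2m},$$
so $S$ is a ring. \qed

\subsection{Proof of Theorem \ref{thm3}}

We make $a$ invertible and repeat the previous proof. Let $T:=\sum_{n\geq1}G_n$ be the ring generated by $A$. By \eqref{stable} we have $G_n\cdot a^m\subset G_{n+m}=a\cdot G_{n+m-1}$ for all $n\geq1$, and so
\begin{equation}\label{ore}
T\cdot a^m\subset a\cdot T.
\end{equation}

Let $M$ be the direct limit of the additive groups $T\to T\to\cdots$, where every arrow is the injection $x\mapsto xa$. Its elements are formal fractions $x/a^k$ with $x\in T$ and $k\geq0$, subject to $x/a^k=xa/a^{k+1}$, and $x/a^k$ vanishes only when $x=0$. Left multiplications commute with the arrows, so the rule $y(x/a^k):=yx/a^k$ defines a ring homomorphism from $T$ to the ring $E$ of additive endomorphisms of $M$. It is injective, because $ya\neq0$ whenever $y\neq0$. We may therefore regard $T$ as a subring of $E$.

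The element $a$ acts injectively on $M$, since $a\in R^*$. It acts surjectively by \eqref{ore}, since $x/a^k=xa^m/a^{k+m}$. So $a$ is invertible in $E$. The proof of Theorem \ref{thm2}, carried out in $E$ with $u:=a$, shows that $S:=G_m\cdot a^{-m}$ is a subring of $E$ with $N$ elements that satisfies \eqref{normal}. Set
$$R_0:=S,\qquad \phi(x):=axa^{-1},\qquad \iota_n(g):=(ga^{-n})t^n.$$
By \eqref{normal}, $\phi$ is an automorphism of $R_0$, and $\iota_n$ maps $G_n$ into $R_0\cdot t^n$. Each $\iota_n$ is additive and injective. For $g\in G_n$ and $h\in G_k$ we have
$$\iota_n(g)\iota_k(h)=(ga^{-n})(a^nha^{-k}a^{-n})\,t^{n+k}=(gha^{-n-k})\,t^{n+k}=\iota_{n+k}(gh).$$
This proves the theorem, and the inclusion of $T$ in the extension $E$ of $R_0$ is the single embedding mentioned in the introduction. \qed

\end{document}
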